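\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[authoryear,round]{natbib}

\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}

\title{Short Proofs of Revenue Guarantees Under Common Valuation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short, self-contained proofs of Du's two theorems on the exponential price mechanism: its revenue guarantee is optimal with one buyer, and approaches the full surplus with many buyers. Both lower bounds follow from one inequality on an individual buyer's payment. The upper bound for one buyer follows from exchanging values between two signals. We need neither linear programming duality nor the Roesler--Szentes theorem. We also determine how many messages the mechanism needs in order to approach the full surplus.
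\end{abstract}

\section{Introduction}

This paper is about selling a common-value good when the seller knows the distribution of the value but not what the buyers know. She judges a mechanism by its revenue guarantee, the lowest expected revenue that it yields in any equilibrium of any information structure.

\citet{BBM} compute this guarantee for the first price auction. \citet{Du16,Du18} introduces the \emph{exponential price mechanism}, and proves that its guarantee is the best possible with one buyer and tends to the expected value $\bar v$ of the good as the number $I$ of buyers grows.\footnote{Our references to Du's statements, sections and proofs are to the arXiv version dated November 16, 2016.} \citet{BD21} construct a different mechanism that is optimal for a given number of buyers; see \citet{BD24} for a general theory and \citet{BD25} for a survey. Our purpose is to prove Du's two theorems, for his mechanism, by a simpler argument.

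Two features of the mechanism matter. Each buyer sends a demand in $\{0,1,\dots,k\}$, and the buyer with the $j$-th highest demand would get $1/(jk)$ more of the good by asking for one more step. The price of that step is proportional to his current payment plus a constant $X$. Since he declines the step, he must already be paying enough. This gives, in a few lines,
\[
\text{Revenue}\ \ge\ \sum_{j=1}^I \E\min\Big(\frac{Av}{j},\,Y\Big)-IX,
\]
where $v$ is the value and $A$ and $Y$ are constants of the mechanism.

With one buyer, an explicit choice of constants makes the right side approach
\begin{equation}\label{eq.pi}
\pi(F)=\sup_{0<t<1}\ \frac{\int_0^t Q_F(u)\,du}{\log\frac1{1-t}},
\end{equation}
where $Q_F$ is the quantile function of the prior $F$. The substantial step is to show that no mechanism guarantees more. Du takes this upper bound from the theorem of \citet{RS} on buyer-optimal information, which rests on the description of signals by mean-preserving spreads. He then finds an interior tangency point in their construction and matches it with the first order conditions for $A$ and $X$. We replace all of these steps with one exchange argument on a finite signal.

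With many buyers, the right side is essentially a harmonic sum. For Du's constants it is within $2/\log I+(\log I)/(2k)$ of $\bar v$, whatever the prior. We also show that convergence to $\bar v$ requires $k/\log I\to\infty$, which corrects the order of quantifiers in a sentence that follows Du's statement of the theorem.

Several ingredients come from earlier work. The one-step upward deviation is Du's choice of dual variables, and our lower bound has the same value as his. He also derives its one-buyer case directly, in his Section 4.2.1. \citet[Supplement, Lemma S1]{BD21} use the same deviation without a linear program. With several buyers, these arguments add up the buyers' incentives and minimize the total over message profiles. Du does so by classifying the profiles and locating the values at which the minimizing class changes. We bound each buyer's payment separately, so no minimization remains. On the other side, \eqref{eq.pi} is the Roesler--Szentes price written in quantiles, and the bound that we impose on the signal is their unit-elastic demand curve. The exchange is of the kind used in majorization theory \citep{HLP}.\footnote{See \citet{KMS} and \citet{BHM} for majorization and quantiles in mechanism and information design.} None of these results is assumed below.

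\section{Model}

\subsubsection*{Information}
The model is that of \citet{Du16}. One good is offered to $I\ge1$ buyers. Their common value $v$ lies in $V=\{0,\nu,2\nu,\dots,1\}$ and has prior $p$ with mean $\bar v$. An information structure gives each buyer a private signal from a finite set. The value and the signals may have any joint distribution whose marginal on $V$ is $p$. For a distribution $F$ on $[0,1]$ and $0<u<1$, we write $Q_F(u)=\min\{x:F([0,x])\ge u\}$.

\subsubsection*{Mechanism}
Buyer $i$ chooses a message $m_i$ from a finite set $M_i$. At the profile $m$ he receives a quantity $q_i(m)\ge0$, where $\sum_iq_i(m)\le1$, and pays $P_i(m)$. His utility is $U_i(v,m)=vq_i(m)-P_i(m)$. Each $M_i$ contains an opt-out message $0$, which brings zero quantity and zero payment.

\subsubsection*{Equilibrium}
A \emph{Bayes correlated equilibrium} (BCE) is a distribution of $(v,m)$ under which $v$ has law $p$ and
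\begin{equation}\label{eq.obedience}
\E\,U_i(v,m)\ \ge\ \E\,U_i\big(v,(d(m_i),m_{-i})\big)\qquad\text{for every $i$ and every map } d:M_i\to M_i.
\end{equation}
These are exactly the outcomes of Bayes Nash equilibria across information structures \citep{BM}. Indeed, a buyer can always apply $d$ to the message he meant to send, and conversely the messages of a BCE can serve as signals.

We write $R=\E\sum_iP_i(m)$ for the revenue. Taking $d\equiv0$ and adding over buyers gives
\begin{equation}\label{eq.surplus}
R\ \le\ \E\Big[v\sum_iq_i(m)\Big]\ \le\ \bar v.
\end{equation}

\subsubsection*{Designer's problem}
\begin{definition}
The \emph{guarantee} of a mechanism is the minimum of $R$ over its BCE. The \emph{optimal guarantee} is the supremum of the guarantees of all mechanisms.
\end{definition}

\section{Main Results}

The exponential price mechanism has an integer parameter $k\ge1$ and real parameters $a,X>0$. Every buyer has the messages $\{0,1,\dots,k\}$. Given $m$, order the buyers from the highest message to the lowest, breaking ties by an independent uniform lottery, and let $r_i$ be the position of buyer $i$. Thus $(r_1,\dots,r_I)$ is always a permutation of $(1,\dots,I)$. The allocation is defined by $q_i(0,m_{-i})=0$ and
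\begin{equation}\label{eq.q}
q_i(m_i+1,m_{-i})-q_i(m)=\frac1k\,\E\Big[\frac1{r_i}\,\Big|\,m\Big],\qquad m_i<k.
\end{equation}
The payment is
\begin{equation}\label{eq.P}
P_i(m)=X\big((1+1/a)^{m_i}-1\big).
\end{equation}
To check feasibility, suppose that exactly $N\ge1$ buyers send at least $l\ge1$. Any one of them would rank below the other $N-1$ if he sent $l-1$, so his $l$-th step is at most $1/(kN)$. Each of the $k$ levels therefore allocates at most $1/k$.

The first result is Du's Theorem 1, with the constants made explicit.

\begin{theorem}\label{thm.one}
Let $I=1$. Suppose that as $\nu\to0$ the prior $p$ converges weakly to a distribution $F$ with a density that is positive almost everywhere on $[0,1]$. Then the supremum in \eqref{eq.pi} is attained at some $t\in(0,1)$. Define the positive constants
\begin{equation}\label{eq.AX}
A=\frac1{\log\frac1{1-t}},\qquad X=A(1-t)\,Q_F(t).
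\end{equation}
As $k\to\infty$ and $\nu\to0$, both the optimal guarantee and the guarantee of the exponential price mechanism with $a=Ak$ and this $X$ converge to $\pi(F)$.
\end{theorem}

The limit is a joint one: $k$ and $\nu$ may move at unrelated speeds.

The second result is Du's Theorem 2, with an error bound.

\begin{theorem}\label{thm.many}
Let $I\ge2$, $a=k/\log I$ and $X=1/(2I\log I)$. For every prior and every $k\ge1$, each BCE of the exponential price mechanism satisfies
\[
\bar v-\frac2{\log I}-\frac{\log I}{2k}\ \le\ R\ \le\ \bar v.
\]
\end{theorem}

In particular, the guarantee tends to $\bar v$ when $k\to\infty$ and then $I\to\infty$, which is what Du proves. It also tends to $\bar v$ whenever $I\to\infty$ and $k/\log I\to\infty$. The sentence after Du's theorem asserts more, namely that the threshold for $k$ can be chosen independently of $I$. Section~\ref{sec.messages} shows that this assertion is false, and that our condition on $k$ cannot be weakened.

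\section{Direct Approach to the Revenue Guarantee}

\subsection{A Lower Bound}

\begin{proposition}\label{prop.lower}
Let $A=a/k$ and $Y=X(1+1/a)^k$. Each BCE of the exponential price mechanism satisfies
\begin{equation}\label{eq.lower}
R\ \ge\ \sum_{j=1}^I\E\min\Big(\frac{Av}j,\,Y\Big)-IX.
\end{equation}
\end{proposition}

\begin{proof}
Let $T_i=P_i(m)+X=X(1+1/a)^{m_i}$. Suppose that buyer $i$ raises his message by one whenever $m_i<k$. He then pays $T_i/a$ more and receives the extra quantity \eqref{eq.q}. Multiplying \eqref{eq.obedience} by $a$ gives
\begin{equation}\label{eq.step}
\E\big[T_i\,\one_{m_i<k}\big]\ \ge\ \E\Big[\frac{Av}{r_i}\,\one_{m_i<k}\Big].
\end{equation}
When $m_i=k$ we have $T_i=Y$. Hence $\E\,T_i\ge\E\min(Av/r_i,Y)$. Add over $i$, using that the $r_i$ are a permutation of $1,\dots,I$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm.one}}

We first find a signal under which every mechanism earns little.

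\begin{lemma}\label{lem.signal}
For every prior $p$ on $V$ and every $n\ge2$, there is a signal, uniform on $\{0,1,\dots,n-1\}$, whose posterior means $s_j=\E[v\mid j]$ satisfy $s_0\ge\dots\ge s_{n-1}$ and $js_j\le n\,\pi(p)$ for all $j$.
\end{lemma}

\begin{proof}
The distributions of $(v,j)$ with $v\sim p$ and $j$ uniform form a compact set, on which each $s_j$ is linear. Choose one that minimizes $C=\max_j js_j$ and, subject to this, the size $b$ of the set $B=\{j:js_j=C\}$. We claim that $C\le n\pi(p)$. We may assume $C>0$, so that $0\notin B$ and $t=b/n$ lies in $(0,1)$.

Suppose that $(x,j)$ and $(y,l)$ have positive probability, where $j\in B$, $l\notin B$ and $x>y$. Move a small mass from $(x,j)$ to $(x,l)$, and the same mass from $(y,l)$ to $(y,j)$. This preserves both marginals, lowers $js_j$, and keeps $ls_l$ below $C$. It therefore lowers $C$, or keeps $C$ and lowers $b$, contrary to our choice.

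So the signals in $B$ carry the lowest fraction $t$ of the values. Since $B$ consists of $b$ numbers from $\{1,\dots,n-1\}$,
\[
n\int_0^tQ_p(u)\,du=\sum_{j\in B}s_j=C\sum_{j\in B}\frac1j\ \ge\ C\int_{n-b}^n\frac{dx}x=C\log\frac1{1-t}.
\]
This proves the claim. Finally, relabel the signals in decreasing order of their means. The bounds survive, because for each $j\ge1$ at least $n-j$ of the means are at most $n\pi(p)/j$.
\end{proof}

\paragraph{Upper bound.}
Fix any mechanism and give the buyer this signal. At signal $j$ let him choose an optimal message, with quantity $q^j$ and payment $P^j$, using the same message at signals with equal means. This defines a BCE. Let $(q^n,P^n)=(0,0)$ stand for opting out. Optimality gives $P^j-P^{j+1}\le s_j(q^j-q^{j+1})$ for $j<n$. It also gives $q^j\ge q^{j+1}$, as one sees when $s_j>s_{j+1}$ by adding the incentive constraints of the two signals. Summing by parts, as in \citet{Myerson},
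\[
R=\sum_{j=0}^{n-1}\frac{j+1}n\,(P^j-P^{j+1})\ \le\ \sum_{j=0}^{n-1}\frac{(j+1)s_j}n\,(q^j-q^{j+1})\ \le\ \pi(p)+\frac1n.
\]
As $n$ is arbitrary, the optimal guarantee is at most $\pi(p)$.

Now let $\nu\to0$. The function $Q_F$ rises continuously and strictly from $0$ to $1$. The monotone functions $Q_p$ take values in $[0,1]$ and converge to it pointwise, hence uniformly. Since $t\le\log\frac1{1-t}$, we get $|\pi(p)-\pi(F)|\le\sup|Q_p-Q_F|\to0$.

\paragraph{Lower bound.}
The ratio in \eqref{eq.pi} is positive and continuous in $t$. It tends to $0$ as $t\to1$, and also as $t\to0$ because it is at most $Q_F(t)$. So it has a maximizer $t$. With the constants \eqref{eq.AX} we have $Y\to Xe^{1/A}=AQ_F(t)$ as $k\to\infty$. The bound \eqref{eq.lower} is $\E\min(Av,Y)-X$, which is $1$-Lipschitz in $Y$ for every prior. As $k\to\infty$ and $\nu\to0$ it therefore tends to
\begin{equation}\label{eq.value}
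A\int_0^1\min\big(Q_F(u),Q_F(t)\big)\,du-A(1-t)Q_F(t)=A\int_0^tQ_F(u)\,du.
\end{equation}
The right side is $\pi(F)$, so the two bounds meet. \qed

\subsubsection{Intuition for the formula}

Suppose that no posted price earns more than $\pi$. Then the buyer's inverse demand at quantity $u$ is at most $\pi/u$. His least optimistic signals, of total probability $t$, carry a value of at most $\int_{1-t}^1(\pi/u)\,du=\pi\log\frac1{1-t}$. But every event of probability $t$ carries a value of at least $\int_0^tQ_F$. Lemma~\ref{lem.signal} says that this is the only obstacle to making $\pi$ small. For the uniform prior the ratio in \eqref{eq.pi} is $t^2/(2\log\frac1{1-t})$. It peaks at $t\approx0.715$, where it equals the Roesler--Szentes price, about $0.2036$.

\subsection{Proof of Theorem~\ref{thm.many}}

The upper bound is \eqref{eq.surplus}. For the lower bound we have $A=1/\log I$ and $IX=A/2$.

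Du's limit can be read off from \eqref{eq.lower}. As $k\to\infty$, $Y$ increases to $Xe^{1/A}=A/2$, which is at least $Av/j$ for every $j\ge2$. So the limit of the bound is at least
\begin{equation}\label{eq.harmonic}
A\bar v\sum_{j=2}^I\frac1j-\frac A2\ \ge\ \bar v-\frac3{2\log I}.
\end{equation}

For finite $k$, let $c=Y/A=(1+1/a)^k/(2I)\le1/2$. Since $v\le1$, we have $\min(v/j,c)\ge v/(j+1/c)$. Moreover,
\[
\sum_{j=1}^I\frac1{j+1/c}\ \ge\ \int_1^{I+1}\frac{dx}{x+1/c}\ \ge\ \log\frac{cI}{1+c}\ \ge\ k\log(1+1/a)-\log3.
\]
Substitute into \eqref{eq.lower}, and use $Ak=a$ and $a\log(1+1/a)\ge1-1/(2a)$:
\[
R\ \ge\ \bar v\Big(1-\frac1{2a}-A\log3\Big)-\frac A2\ \ge\ \bar v-\frac1{2a}-2A.
\]
This is the stated bound. \qed

\section{Generalization}\label{sec.general}

The proofs of both theorems are complete. We now ask how far the assumptions on the messages and on the prior can be relaxed.

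\subsection{The Number of Messages}\label{sec.messages}

Upward deviations bound the revenue from below. Downward deviations bound it from above, as we show in the Appendix.

\begin{proposition}\label{prop.upper}
For all $I$, $k$, $a$ and $X$, each BCE of the exponential price mechanism satisfies
\[
R\ \le\ \Big(1+\frac1{2k}\Big)\frac{2a+2}{2a+3}\,\bar v.
\]
\end{proposition}

Take the constants of Theorem~\ref{thm.many} and a prior with $\bar v>0$, and let $I\to\infty$. If $k\ge2$ is fixed, however large, then $a\to0$ and the bound has a limit of at most $5\bar v/6$. If $k\to\infty$ while $a$ stays bounded, the bound again stays away from $\bar v$. Any sequence $k(I)\ge2$ for which $a$ does not tend to infinity has a subsequence of one of these two kinds. Hence, for $k(I)\ge2$, the guarantee converges to $\bar v$ if and only if $k(I)/\log I\to\infty$.

\subsection{General Priors and Continuous Messages}

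The identity \eqref{eq.value} holds for every distribution and every $t$. Applying it to $p$ itself, at each $t$ with $Q_p(t)>0$, shows that the optimal guarantee with one buyer is exactly $\pi(p)$ for every prior $p$ on $V$.

Du also describes the mechanism with demands $z_i\in[0,1]$, where
\[
q_i(z)=\int_0^{z_i}\frac{dy}{1+|\{j\ne i:z_j>y\}|},\qquad P_i(z)=X\big(e^{z_i/A}-1\big).
\]
Both functions are Lipschitz in $z_i$. For $z_i<1$, the right derivative of $q_i$ is at least $1/r_i$, and that of $P_i$ is $(P_i+X)/A$. Apply \eqref{eq.obedience} to $d(z_i)=\min(z_i+\delta,1)$, divide by $\delta$, and let $\delta\to0$. Bounded convergence gives \eqref{eq.step}, with $z_i<1$ in place of $m_i<k$. Thus Proposition~\ref{prop.lower} holds with $Y=Xe^{1/A}$ for every prior on $[0,1]$. With the corresponding constants, this mechanism guarantees the amounts in \eqref{eq.value} and \eqref{eq.harmonic}.

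\section{Conclusion}

Du's theorems rest on two elementary facts. A buyer who declines one more step must already be paying an amount determined by his rank. And in a signal that minimizes the best posted-price revenue, the realizations at which that revenue is attained must carry the lowest values. The first fact gives both revenue guarantees, and the second shows that the guarantee for one buyer cannot be improved.

\appendix
\bigskip
\noindent{\LARGE\bf Appendix}

\section{Proof for Section~\ref{sec.general}}

\begin{proof}[Proof of Proposition~\ref{prop.upper}]
Given $m$, let $N_l$ be the number of buyers with $m_i\ge l$, so that $N_0=I$ and $N_{k+1}=0$. For $1\le l\le k+1$ let $x_l=N_l/N_{l-1}\in[0,1]$, with $x_l=0$ if $N_l=0$.

Let $1\le l\le k$. If a buyer with $m_i\ge l$ sent $l-1$ instead, his rank would be uniform on $\{N_l,\dots,N_{l-1}\}$. So all such buyers receive the same quantity $\Delta_l$ from their $l$-th step. By the convexity of $1/j$,
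\[
k\Delta_l\ \le\ \frac12\Big(\frac1{N_l}+\frac1{N_{l-1}}\Big)\ \le\ \frac1{N_l}.
\]
Set $\Delta_l=0$ if $N_l=0$. The total allocation is $\sum_lN_l\Delta_l$, so \eqref{eq.surplus} gives
\begin{equation}\label{eq.out}
2R\ \le\ \frac1k\,\E\Big[v\sum_{l=1}^k(1+x_l)\Big].
\end{equation}

Next let a buyer lower his message by one whenever it is positive. By \eqref{eq.P} he saves at least $P_i(m)/(a+1)$, and he gives up the quantity $\Delta_l$ if $m_i=l$. Adding \eqref{eq.obedience} over the buyers gives
\begin{equation}\label{eq.down}
\frac R{a+1}\ \le\ \E\Big[v\sum_{l=1}^k(N_l-N_{l+1})\Delta_l\Big]\ \le\ \frac1k\,\E\Big[v\sum_{l=1}^k(1-x_{l+1})\Big].
\end{equation}
The sums on the right of \eqref{eq.out} and \eqref{eq.down} add up to $2k+x_1\le2k+1$. Therefore $\big(2+\frac1{a+1}\big)R\le\big(2+\frac1k\big)\bar v$, as required.
\end{proof}

\end{document}
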